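# Nondeterminism, Probability, Recursion, and Parallel Composition: Decidable Equivalences and Uncomputable Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study processes that combine nondeterminism, probability and termination with recursion and parallel composition. For each of the three convex-set monads of Mio, Sarkis and Vignudelli, behavioural equivalence has finite proofs and is PSPACE-complete. In contrast, the Hausdorff–Kantorovich distance cannot be approximated within any error below $1/2$, and no effective proof system is complete for it, even in the limit. Its values are exactly the left-computably-enumerable reals in $[0,1]$. Uncomputability persists for every lifting of distances to distributions that is continuous in the probabilities.

## I. Introduction

Convex sets of probability distributions are the standard model of programs that make both nondeterministic and probabilistic choices. Mio, Sarkis and Vignudelli [22] studied three monads that add termination to this model, namely $\mathcal C(+\mathbf 1)$, $\mathcal C+\mathbf 1$ and $\mathcal C^\downarrow$, with their presentations and metric liftings. Their results give methods for proving that two finite processes are equivalent or close. The main problem they leave open is to axiomatise equivalences and distances in languages that also have recursion and parallel composition.

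Much is known while the state space stays finite. Bisimilarity distances [9, 10] are then computable [2, 6]. They have complete axiomatisations for finite terms [8], finite Markov chains [1] and finite nondeterministic systems [24]. Recursion through parallel composition produces infinitely many states. With synchronisation and restriction even equivalence becomes undecidable, so the first case to settle is pure interleaving.

Without probability, this case is the calculus of *basic parallel processes* (BPP). Its bisimilarity is axiomatisable [7] and PSPACE-complete [15, 25]. Brázdil, Kučera and Stražovský [5] proved that bisimilarity remains decidable when probability is added. We know of no complexity bound for the full probabilistic class, and of no result on the computability of its distance. We settle both questions.

**Contributions.**

1. In Section III we prove that behavioural equivalence is PSPACE-complete for all three monads. We also give a sound and complete proof rule built on their presentations.
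2. In Section IV-A we construct one process $B$ whose distances to finite-state processes encode the halting probabilities of all counter machines. Hence it is undecidable whether such a distance is $1/3$ or $1$, and the constant $1/3$ is optimal. With a discount, comparing the distance with a rational is still undecidable. In contrast, bisimilarity and simulation between Petri nets and finite-state systems are decidable [16].
3. In Section IV-B we show that, for every $\varepsilon\in(0,1)$, no algorithm separates distance at most $\varepsilon$ from distance $1$. We also show that changing the metric does not help. Every lifting yields an uncomputable distance unless it is blind to the size of a change in probability.

Section V deduces the limits of quantitative proof systems and treats recursion through sequential composition.

Our upper bound extends Jančar's norm functions [15]. The punishment of false zero tests goes back to [14], and is an instance of Defender's forcing [17]. Undecidability is known for other distance problems, concerning distribution-based metrics [11], weighted automata [3] and minimisation over strategies [18]. Our reductions rest on a different fact: being close is not a transitive relation.

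## II. Background

We use the label "Proposition" for known facts and routine consequences of known methods. Proofs omitted from the main text are in the Appendix.

### A. Monads on Set and their presentations

Let $\mathcal D(X)$ be the set of finitely supported distributions on $X$, and $\delta_x$ the Dirac distribution at $x$. Let $\mathcal C(X)$ be the set of non-empty finitely generated convex subsets of $\mathcal D(X)$, and put $\mathbf 1=\{\star\}$. Throughout, $F(X)$ is one of the following:

- $\mathcal C(X+\mathbf 1)$;
- $\mathcal C^\downarrow(X)$, the members of $\mathcal C(X+\mathbf 1)$ that are closed under moving mass to $\star$;
- $\mathcal C(X)+\mathbf 1$, where $\star$ is read as the empty set.

*Terms* over $X$ are built from generators $\langle x\rangle$ and the constant $\star$ using $\oplus$ and $+_p$. A *resolution* of a term is the distribution on $X+\mathbf 1$ obtained by selecting one argument of each $\oplus$. The theory of pointed convex semilattices says that $\oplus$ is a semilattice operation, and that the $+_p$ form a convex algebra and distribute over $\oplus$.

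**Proposition 1** ([4, 22]). *$F(X)$ is the set of terms over $X$ modulo a theory $\mathrm{Th}_F$. In the order of the list above:*

1. *$\mathrm{Th}_F$ is the theory of pointed convex semilattices, and a term denotes the convex hull of its resolutions.*
2. *$\mathrm{Th}_F$ also contains $x\oplus\star=x$, and a term denotes the closure of that hull under moving mass to $\star$.*
3. *$\mathrm{Th}_F$ contains in addition $x+_p\star=\star$, and a term denotes the distributions in that hull which give no mass to $\star$.*

Thus $F(X)$ is a join-semilattice under inclusion, written $\le$, and each $F(f)$ preserves joins. Let $\operatorname{supp}u$ be the set of $x\in X$ that have positive mass in some member of $u$. Then

$$\operatorname{supp}(u\oplus v)=\operatorname{supp}u\cup\operatorname{supp}v,\qquad \operatorname{supp}F(f)(u)=f(\operatorname{supp}u).\tag{1}$$

Whether $F(f)(u)\le F(f)(v)$ depends only on the kernel of $f$ on $\operatorname{supp}u\cup\operatorname{supp}v$.

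### B. Processes and equivalences

We extend the calculus of [22] with a finite set $A$ of actions, parallel composition and variables:

$$P::=\mathbf{nil}\mid a.P\mid P\oplus P\mid P+_pP\mid P\parallel P\mid X .$$

Probabilities are rational. A *specification* is a finite list of definitions $X:=P_X$ in which every variable on a right-hand side occurs under a prefix. We take $\parallel$ to be associative and commutative. A process is *finite-state* if neither it nor its specification uses $\parallel$.

The $a$-continuation $\tau_a(P)$ is the term over processes defined by

$$\begin{gathered}
\tau_a(\mathbf{nil})=\star,\qquad \tau_a(a.P)=\langle P\rangle,\qquad \tau_a(a'.P)=\star\ \ (a'\ne a),\qquad \tau_a(X)=\tau_a(P_X),\\
\tau_a(P\oplus Q)=\tau_a(P)\oplus\tau_a(Q),\qquad \tau_a(P+_pQ)=\tau_a(P)+_p\tau_a(Q),\\
\tau_a(P\parallel Q)=\tau_a(P)[\,\cdot\parallel Q]\oplus\tau_a(Q)[P\parallel\cdot\,].
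\end{gathered}$$

Here $[\,\cdot\parallel Q]$ replaces each generator $\langle P'\rangle$ by $\langle P'\parallel Q\rangle$. We also write $\tau_a(P)$ for the element of $F$ that this term denotes.

**Definition 2.** An equivalence relation with quotient map $q$ is a *behavioural equivalence* if $F(q)(\tau_a(P))=F(q)(\tau_a(Q))$ for all related $P,Q$ and all $a$. The largest one is written $\simeq$.

### C. Liftings and distances

All pseudometrics take values in $[0,1]$. The Kantorovich lifting $Ke(\varphi,\psi)$ of a pseudometric $e$ is the least expected value of $e$ under a coupling of $\varphi$ and $\psi$. The Hausdorff lifting is

$$He(u,v)=\max\Big\{\sup_{x\in u}\inf_{y\in v}e(x,y),\ \sup_{y\in v}\inf_{x\in u}e(x,y)\Big\}.$$

The empty set is at distance $0$ from itself and $1$ from every other set. We extend pseudometrics on $X$ to $X+\mathbf 1$ by putting $\star$ at distance $1$ from all of $X$.

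**Definition 3.** For rational $\lambda\in(0,1]$, the *bisimilarity distance* $d_\lambda$ is the least fixed point of

$$\Delta_\lambda(e)(P,Q)=\max_{a\in A}HK(\lambda e)\big(\tau_a(P),\tau_a(Q)\big).$$

We write $d=d_1$ for the undiscounted distance, which is the one used in [22].

**Proposition 4.**

1. *$d_\lambda$ is the supremum of the approximants $\Delta_\lambda^k(0)$, which have computable rational values. If $\lambda<1$, the $k$-th approximant is within $\lambda^k$ of $d_\lambda$.*
2. *$d_\lambda(P,Q)=0$ if and only if $P\simeq Q$.*
3. *Distances between finite-state processes are computable to any precision.*

Our lower bounds use a fragment on which the three semantics agree. A *rule* $X\xrightarrow a\varphi$ has as its target a rational distribution $\varphi$ over parallel compositions of variables and $\mathbf{nil}$. A finite set of rules gives a specification: $P_X$ is the $\oplus$-sum of $\mathbf{nil}$ and, for each rule of $X$, the probabilistic choice among the processes $a.P$ with weights $\varphi(P)$. Parallel compositions of such variables and $\mathbf{nil}$ are called *plain*.

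Plain processes form a probabilistic automaton, in which a transition applies a rule to one component. We omit $\mathbf{nil}$ components and write $P$ for the target $\delta_P$. Let $T_a(P)$ be the convex hull of the targets of the $a$-transitions of $P$. Two states of a probabilistic automaton are *bisimilar* if they are related as in Definition 2, with $T_a$ in place of $\tau_a$.

**Proposition 5.** *On plain processes, for each of the three monads, $\simeq$ is bisimilarity and*

$$\Delta_\lambda(e)(P,Q)=\max_aH(\lambda Ke)\big(T_a(P),T_a(Q)\big).$$

## III. Behavioural Equivalence and Its Complexity

**Theorem 6.** *For each of the three monads, it is PSPACE-complete to decide whether $P\simeq Q$, given $P$, $Q$ and their specification.*

A *thread* is a process whose outermost operator is not $\parallel$. Let $V$ be the set of threads occurring as subterms of the input, and let $n=|V|$. In this section, processes are non-empty multisets $\alpha$ over $V$, written additively, and $\operatorname{th}\alpha$ is the set of threads in $\alpha$. For $i\in V$, the term $\tau_a(i)$ has polynomial size and its generators are again such multisets. By idempotence,

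$$\tau_a(\alpha)=\bigoplus_{i\in\operatorname{th}\alpha}F(\gamma\mapsto\alpha-i+\gamma)(\tau_a(i)).\tag{2}$$

Before proving Theorem 6, we record how the proof rule of [22] extends. The argument is the finite-basis method for BPP (see [5, 7]). For a set $R$ of pairs of processes, let $=_R$ be the congruence for $\parallel$ that $R$ generates.

**Proposition 7** (Soundness and completeness). *$P\simeq Q$ if and only if there is a finite $R$ such that $P=_RQ$ and, for all $(\alpha,\beta)\in R$ and all $a$,*

$$\mathrm{Th}_F\cup\{\langle\gamma\rangle=\langle\gamma'\rangle\mid\gamma=_R\gamma'\}\ \vdash\ \tau_a(\alpha)=\tau_a(\beta).$$

*Proof.* Let $q$ be the quotient map of $=_R$. By Proposition 1, the displayed condition says that $F(q)(\tau_a(\alpha))=F(q)(\tau_a(\beta))$. Suppose that it holds on $R$. The pairs in $=_R$ that satisfy it for all $a$ form an equivalence. This equivalence is closed under parallel composition, because $F(q)(\tau_a(\alpha+\gamma))$ is determined by the classes of $\alpha,\gamma$ and by their continuations modulo $q$. So it is all of $=_R$, which is therefore a behavioural equivalence. This proves soundness, even for infinite $R$.

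Taking $R$ to be $\simeq$ shows that $\simeq$ is a congruence. Every congruence on a finitely generated commutative monoid is finitely generated [23]. Adjoin the empty multiset as a class of its own. A finite generating set is then the required $R$. ∎

This argument gives no bound on $R$. For Theorem 6 we describe $\simeq$ by numerical invariants instead.

A *move* is a pair $(i,\gamma)$ with $\gamma\in\operatorname{supp}\tau_a(i)$ for some $a$. There are polynomially many moves. Write $\alpha\to\alpha-i+\gamma$ if $(i,\gamma)$ is a move and $i\in\operatorname{th}\alpha$. By (1) and (2), if $\alpha\simeq\beta$ and $\alpha\to\alpha'$, then $\beta\to\beta'$ for some $\beta'\simeq\alpha'$.

A process *avoids* $J\subseteq V$ if it has no thread in $J$. Call $J$ *observable* if the set of processes avoiding $J$ is closed under $\simeq$. Following [15], let $N_J(\alpha)\in\mathbb N\cup\{\infty\}$ be the least number of steps from $\alpha$ to a process avoiding $J$. A *trap* is a set $Z\subseteq V$ such that $\gamma$ has a thread in $Z$ whenever $(i,\gamma)$ is a move with $i\in Z$. Unions of traps are traps.

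**Lemma 8.**

1. *$N_J$ is additive and computable in polynomial time.*
2. *If $N_J(\alpha)=\infty$ and $\alpha\to\alpha'$, then $N_J(\alpha')=\infty$.*
3. *$Z_J=\{i\mid N_J(i)=\infty\}$ is the largest trap contained in $J$.*
4. *If $J$ is observable, then $N_J$ is invariant under $\simeq$.*

*Proof.* Runs from $\alpha+\beta$ are interleavings of runs from $\alpha$ and from $\beta$, which gives additivity. Hence $N_J(i)=0$ for $i\notin J$, and $N_J(i)=1+\min_{(i,\gamma)}N_J(\gamma)$ for $i\in J$. When this value is finite, a minimising $\gamma$ contains only threads of smaller value. So iterating the equations, starting from $\infty$ on $J$, reaches $N_J$ in $n$ rounds. All finite values met are at most $(w+1)^n$, where $w$ bounds the sizes of the $\gamma$.

Item 2 is immediate, and it shows that $Z_J\subseteq J$ is a trap. A process with a thread in a trap keeps such a thread forever, so every trap in $J$ lies in $Z_J$. Item 4 follows by matching runs step by step. ∎

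**Definition 9.** Let $\mathcal J$ be a family of subsets of $V$. Put $Z(\mathcal J)=\bigcup_{J\in\mathcal J}Z_J$ and $N=(N_J)_{J\in\mathcal J}$. For $i\notin Z(\mathcal J)$, the *effect* of a move $(i,\gamma)$ is $N(\gamma)-N(i)\in(\mathbb Z\cup\{\infty\})^{\mathcal J}$. For non-empty $I\subseteq V\setminus Z(\mathcal J)$, define

$$\theta_a(I)=\bigoplus_{i\in I}F\big(\gamma\mapsto N(\gamma)-N(i)\big)(\tau_a(i)),$$

$$\operatorname{ref}(\mathcal J,I)=V\setminus\{i\notin Z(\mathcal J)\mid\theta_a(\{i\})\le\theta_a(I)\text{ for all }a\}.$$

The set $\operatorname{ref}(\mathcal J,I)$ contains $Z(\mathcal J)$. It depends on $\mathcal J$ only through $Z(\mathcal J)$ and the partition of the moves by their effects. If $\alpha$ avoids $Z(\mathcal J)$, then (2) and additivity give

$$F(N)(\tau_a(\alpha))=F\big(v\mapsto N(\alpha)+v\big)\big(\theta_a(\operatorname{th}\alpha)\big).\tag{3}$$

**Lemma 10.** *If every member of $\mathcal J$ is observable, so is $\operatorname{ref}(\mathcal J,I)$.*

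*Proof.* A process $\alpha$ avoids $\operatorname{ref}(\mathcal J,I)$ exactly when $N(\alpha)$ is finite in every coordinate and $\theta_a(\operatorname{th}\alpha)\le\theta_a(I)$ for all $a$. By Lemma 8, both $N(\alpha)$ and $F(N)(\tau_a(\alpha))$ are invariant under $\simeq$. Translation by a finite vector is a bijection, so by (3) these two determine $\theta_a(\operatorname{th}\alpha)$. ∎

For a family $\mathcal O$, write $\mathcal O_Z=\{J\in\mathcal O\mid Z_J\subseteq Z\}$. Call $\mathcal O$ *saturated* if $\operatorname{ref}(\mathcal O_Z,I)\in\mathcal O$ whenever $Z(\mathcal O_Z)=Z$ and $\emptyset\ne I\subseteq V\setminus Z$.

**Lemma 11.** *Let $\mathcal O$ be a saturated family of observable sets. Then $\alpha\simeq\beta$ if and only if $N_J(\alpha)=N_J(\beta)$ for all $J\in\mathcal O$.*

*Proof.* Write $\equiv$ for the relation on the right. By Lemma 8, it suffices to show that $\equiv$ is a behavioural equivalence. Let $\alpha\equiv\beta$, and put

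$$\mathcal J=\{J\in\mathcal O\mid N_J(\alpha)<\infty\},\qquad Z=Z(\mathcal J).$$

Both processes avoid $Z$, and so $\mathcal J=\mathcal O_Z$. By saturation, $J^*=\operatorname{ref}(\mathcal J,\operatorname{th}\alpha)$ lies in $\mathcal O$. Since $N_{J^*}(\alpha)=0$, also $N_{J^*}(\beta)=0$. Therefore $\theta_a(\operatorname{th}\beta)\le\theta_a(\operatorname{th}\alpha)$, and by symmetry the two are equal. Now (3) gives $F(N)(\tau_a(\alpha))=F(N)(\tau_a(\beta))$.

For $J\in\mathcal O\setminus\mathcal J$, the function $N_J$ is infinite on all successors of $\alpha$ and $\beta$. So on those successors the kernel of $N$ is $\equiv$. Hence $\tau_a(\alpha)$ and $\tau_a(\beta)$ agree modulo $\equiv$. ∎

**Lemma 12.** *A saturated family of observable sets can be enumerated, with repetitions, in polynomial space.*

*Proof.* We define families $\mathcal P(Z)$ by recursion on $Z\subseteq V$. Let

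$$\mathcal J_0=\{J\mid J\in\mathcal P(Z')\text{ for some }Z'\subsetneq Z,\text{ and }Z_J\subseteq Z\}.$$

If $Z(\mathcal J_0)\ne Z$, put $\mathcal P(Z)=\emptyset$. Otherwise, round $k\ge0$ outputs all the sets $\operatorname{ref}(\mathcal J_k,I)$, and $\mathcal J_{k+1}$ extends $\mathcal J_k$ by those outputs $J$ with $Z_J\subseteq Z$. Let $\mathcal P(Z)$ consist of all outputs.

We have $Z(\mathcal J_k)=Z$ throughout, and the partition of the moves can only become finer. Once it is unchanged, so are the outputs. Hence polynomially many rounds suffice, and $\mathcal J_k$ stabilises.

Put $\mathcal O=\bigcup_Z\mathcal P(Z)$. Its members are observable by Lemma 10. Each $J\in\mathcal P(Z')$ contains the trap $Z'$, so $Z'\subseteq Z_J$. Consequently $\mathcal O_Z$ equals $\mathcal J_0$ when $Z(\mathcal J_0)\neq Z$, and equals the final $\mathcal J_k$ otherwise. Thus $\mathcal O$ is saturated.

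The enumerator for $\mathcal P(Z)$ never stores a family. It stores the union of the traps seen so far and two partitions of the moves, for the current and the next round. It updates these as sets are produced, by itself or by its recursive calls. The recursion has depth at most $n+1$.

It remains to test inequalities $u\le v$ between terms of polynomial size, whose generators we may take to be the blocks of the partition. By Proposition 1, we must check that each resolution of $u$ lies in the hull of the resolutions of $v$. For $\mathcal C^\downarrow$ it need only be dominated, away from $\star$, by a point of that hull. For $\mathcal C+\mathbf 1$ only resolutions without $\star$ are checked. By Carathéodory's theorem, polynomially many resolutions of $v$ suffice each time. Enumeration and linear programming therefore decide the inequality in polynomial space. Supports are also found by enumerating resolutions. ∎

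*Proof of Theorem 6.* Enumerate the family of Lemma 12, and compare $N_J(P)$ with $N_J(Q)$ for each member $J$. Lemma 11 gives correctness. For plain processes with Dirac rules, $\simeq$ is ordinary strong bisimilarity of BPP, which is PSPACE-hard [25]. ∎

## IV. Results About Distances

All processes constructed in this section are plain, so the results hold for the three monads at once.

It helps to read the Hausdorff distance as a game. An attacker selects a transition of either process, and a defender answers with the other process. By convexity, an upper bound needs only an answer to each transition, not to each mixture of transitions.

### A. A fixed process against finite-state processes

A *counter machine* has two counters, initially zero, and finitely many locations. Each location carries one of four instructions:

- $\mathrm{inc}(j,\ell')$ increments counter $j$ and goes to $\ell'$;
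- $\mathrm{test}(j,\ell',\ell'')$ decrements counter $j$ and goes to $\ell'$ if that counter is positive, and otherwise goes to $\ell''$;
- $\mathrm{flip}(\ell',\ell'')$ goes to each of $\ell',\ell''$ with probability $1/2$;
- $\mathrm{halt}$.

These machines simulate Turing machines [20], and coin tosses carry over directly. Halting is undecidable already without flips.

**Theorem 13.** *There is a process $B$ with the following property. From a counter machine $M$ and a rational $\lambda\in(0,1]$ one can compute a finite-state process $S$ such that*

$$d_\lambda(B,S)=\frac\lambda3\Big(1+2\,\mathbb E[\kappa^{t}]\Big),\qquad\kappa=\frac{2\lambda}{3-\lambda}.$$

*Here $t$ is the number of steps $M$ takes to halt, and $\kappa^\infty=0$ even when $\kappa=1$. In particular,*

$$d(B,S)=\tfrac13+\tfrac23\Pr[M\text{ halts}].$$

The process $B$ holds the counters and $S$ holds the control. The attacker runs the machine, and may end the run at any time by an action $h$. If he falsely claims that a counter is zero, the defender creates a thread $E$ that changes the outcome of $h$.

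**The outcomes.** Let $\Sigma=\{\mathit{inc}_j,\mathit{dec}_j,\mathit{zero}_j\mid j=1,2\}$. Take three further actions $f,g,h$, and put $\Gamma=\Sigma\cup\{f\}$. For each $Y\subseteq\{f,g\}$, introduce a variable $O_Y$ with rules

$$O_Y\xrightarrow aO_Y\quad(a\in\Sigma\cup Y),\qquad O_Y\xrightarrow{\mathit{zero}_j}O_{Y\cup\{f\}}.$$

These four processes enable different sets of actions, so they are pairwise at distance $1$. On distributions over them, $Kd_\lambda$ is therefore the total variation distance. Put

$$\begin{aligned}
\xi&=\tfrac23O_\emptyset+\tfrac13O_{\{f,g\}},&\rho&=\tfrac13O_\emptyset+\tfrac13O_{\{f\}}+\tfrac13O_{\{f,g\}},\\
\xi'&=\tfrac23O_{\{f\}}+\tfrac13O_{\{f,g\}},&\nu&=\tfrac23O_{\{f\}}+\tfrac13O_{\{g\}}.
\end{aligned}$$

Consecutive members of the chain $\xi,\rho,\xi',\nu$ are at distance $1/3$. Its two ends are at distance $1$.

**The process $B$.** For $j=1,2$, the rules are

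$$\begin{gathered}
B\xrightarrow{\mathit{inc}_j}B\parallel C_j,\qquad B\xrightarrow{\mathit{dec}_j}B\parallel E,\qquad B\xrightarrow{\mathit{zero}_j}B,\qquad B\xrightarrow fB,\qquad B\xrightarrow h\xi,\\
C_j\xrightarrow{\mathit{dec}_j}\mathbf{nil},\qquad C_j\xrightarrow{\mathit{zero}_j}E,\qquad E\xrightarrow fE.
\end{gathered}$$

Until $h$ is performed, the reachable processes have the form $B\parallel C_1^{n_1}\parallel C_2^{n_2}\parallel E^m$, where powers are parallel copies. Each enables exactly $\Gamma\cup\{h\}$. Such a process is *flagged* if $m>0$. If $m=0$, we denote it by $B_{\mathbf n}$, where $\mathbf n=(n_1,n_2)$.

**Lemma 14.** *Up to $\simeq$, the unique $h$-transition of $B_{\mathbf n}$ has target $\xi$, and that of a flagged process has target $\xi'$.*

*Proof.* Relate $O_Y\parallel C_1^{n_1}\parallel C_2^{n_2}\parallel E^m$ to $O_Y$ if $m=0$, and to $O_{Y\cup\{f\}}$ if $m>0$. This is a bisimulation. The $\mathit{dec}_j$-rule of $C_j$ and the rule of $E$ are matched by loops. The $\mathit{zero}_j$-rule of $C_j$ is matched by the rule that adds $f$. The remaining transitions match directly. ∎

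**The process $S$.** Let $c=(1-\lambda)/(3-\lambda)$, and write $\varphi^c=(1-c)\varphi+c\,\delta_{\mathbf{nil}}$. When $\lambda=1$, this is just $\varphi$. Introduce a variable $S_\ell$ for each location $\ell$ and one more variable $S_\circ$, with the following rules.

- $S_\circ\xrightarrow aS_\circ^c$ for all $a\in\Gamma$, and $S_\circ\xrightarrow h\rho$.
- $S_\ell\xrightarrow aS_\circ^c$ for all $a\in\Gamma$, except for $a=\mathit{dec}_j$ when $\ell$ tests counter $j$.
- $S_\ell\xrightarrow h\nu$ if $\ell$ halts, and $S_\ell\xrightarrow h\rho$ otherwise.
- For $\mathrm{inc}(j,\ell')$: $S_\ell\xrightarrow{\mathit{inc}_j}S_{\ell'}^c$.
- For $\mathrm{test}(j,\ell',\ell'')$: $S_\ell\xrightarrow{\mathit{dec}_j}S_{\ell'}^c$ and $S_\ell\xrightarrow{\mathit{zero}_j}S_{\ell''}^c$.
- For $\mathrm{flip}(\ell',\ell'')$: $S_\ell\xrightarrow f(\tfrac12S_{\ell'}+\tfrac12S_{\ell''})^c$.

Each of these variables enables exactly $\Gamma\cup\{h\}$. Let $S$ be the variable of the initial location.

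*Proof of Theorem 13.* Put $b=\lambda/3$. Then $\lambda(1-c)=\kappa$ and $\lambda c+\kappa b=b$. A pair of $\Gamma$-transitions has targets $\delta_P$ and $\varphi^c$. For any pseudometric $e$, its *cost* satisfies

$$\lambda Ke(\delta_P,\varphi^c)\le b+\kappa\sum_{S'}\varphi(S')\big(e(P,S')-b\big).\tag{4}$$

Equality holds for $e=d_\lambda$, since $d_\lambda(P,\mathbf{nil})=1$.

Let $v(\ell,\mathbf n)$ be $\mathbb E[\kappa^t]$ for the machine started in configuration $(\ell,\mathbf n)$. This is the least non-negative function that is at least $1$ at halting locations, and at least $\kappa\,\mathbb E[v(\text{next configuration})]$ elsewhere. It satisfies both conditions with equality. We show that

$$d_\lambda(B_{\mathbf n},S_\ell)=b+2b\,v(\ell,\mathbf n).$$

*Upper bound.* We prove by induction that each approximant $e$ satisfies the following two bounds.

- (i) $e(P,S')\le b$ if $P$ is flagged or $S'=S_\circ$. Here $P$ ranges over the flagged processes and the $B_{\mathbf n}$, and $S'$ over $S_\circ$ and the $S_\ell$.
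- (ii) $e(B_{\mathbf n},S_\ell)\le b+2b\,v(\ell,\mathbf n)$.

Consider $h$ first. Since $e\le d_\lambda$, Lemma 14 bounds its cost by $b$, except at $(B_{\mathbf n},S_\ell)$ with $\ell$ halting. There the cost is at most $\lambda=3b$, as (ii) allows.

For a pair of type (i), any two equally labelled $\Gamma$-transitions lead to pairs of type (i), apart from the mass on $\mathbf{nil}$. By (4), their cost is at most $b$.

Now consider $(B_{\mathbf n},S_\ell)$. Call a pair of transitions a *true step* if it carries out the instruction at $\ell$ correctly on $\mathbf n$. By (4) and (ii), a true step costs at most $b+2b\,v(\ell,\mathbf n)$. The following answers always give either a true step or pairs of type (i).

- A transition of $B_{\mathbf n}$ is answered by moving to $S_\circ^c$, when possible. Otherwise its label is $\mathit{dec}_j$ and $\ell$ tests counter $j$, and we answer with $S_{\ell'}^c$. The attacker has then either created $E$, or removed a $C_j$, which gives a true step.
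- A transition to $S_\circ^c$ is answered arbitrarily.
- The transition of an increment or a flip is answered by the rule of $B$, giving a true step.
- The $\mathit{dec}_j$-transition of a test is answered by $B\xrightarrow{\mathit{dec}_j}B\parallel E$.
- The $\mathit{zero}_j$-transition of a test is answered by $C_j\xrightarrow{\mathit{zero}_j}E$ if $n_j>0$. If $n_j=0$, it is answered by the loop of $B$, giving a true step.

This completes the induction.

*Lower bound.* Put $u(\ell,\mathbf n)=(d_\lambda(B_{\mathbf n},S_\ell)-b)/2b$. The action $h$ shows that $u\ge0$ everywhere, and that $u\ge1$ at halting locations.

At any other location, the attacker can force the true step. For an increment, a flip, or a test with $n_j=0$, he plays the corresponding transition of $S_\ell$. The process $B_{\mathbf n}$ has only one transition with that label. For a test with $n_j>0$, he plays $C_j\xrightarrow{\mathit{dec}_j}\mathbf{nil}$, and $S_\ell$ has only one $\mathit{dec}_j$-transition.

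Equality in (4) now gives $u(\ell,\mathbf n)\ge\kappa\,\mathbb E[u(\text{next configuration})]$. Hence $u\ge v$. ∎

A real is *left-c.e.* if it is the supremum of a computable sequence of rationals. Some left-c.e. reals are not computable.

**Corollary 15.**

1. *No algorithm, given a finite-state $S$, separates $d(B,S)=1/3$ from $d(B,S)=1$.*
2. *For every process $P$ and every $r<1/3$, some algorithm, given a finite-state $S$, separates $d(P,S)\le r$ from $d(P,S)=1$.*
3. *The values of $d$ are exactly the left-c.e. reals in $[0,1]$. Each is attained with one of the two processes finite-state.*
4. *For each rational $\lambda\in(0,1]$, the set of finite-state $S$ with $d_\lambda(B,S)\le\lambda/3$ is $\Pi^0_1$-complete.*

*Proof.* Item 1 and the hardness in item 4 follow from Theorem 13, applied to machines without flips. Membership in $\Pi^0_1$ follows from Proposition 4.

For item 2, there is nothing to do unless $d(P,S_0)\le r$ for some finite-state $S_0$. Fix one. Then $d(P,S)\le r$ implies $d(S_0,S)\le2r$, whereas $d(P,S)=1$ implies $d(S_0,S)\ge1-r>2r$. Proposition 4 tells these cases apart.

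For item 3, all distances are left-c.e. by Proposition 4. Conversely, every left-c.e. $x\in[0,1]$ is a halting probability. A machine can draw the binary digits of a uniform random real while enumerating lower bounds on $x$, and halt once the digits show that the real is below one of these bounds. So Theorem 13 realises every left-c.e. real in $[1/3,1]$.

Given a left-c.e. $y\in(0,1]$, choose a rational $q\le1$ with $q/3\le y\le q$, and choose $S$ with $d(B,S)=y/q$. Take two new variables, each with one $h$-rule, whose targets are $q\delta_B+(1-q)\delta_{\mathbf{nil}}$ and $q\delta_S+(1-q)\delta_{\mathbf{nil}}$. Their distance is $y$, because $\mathbf{nil}$ is at distance $1$ from both $B$ and $S$. The value $0$ is trivially attained. ∎

### B. Negative results for general liftings

One might hope to regain computability by replacing the Kantorovich lifting.

**Definition 16.** A *lifting* $L$ assigns to each pseudometric $e$ on a set $X$ a pseudometric $Le$ on $\mathcal D(X)$, subject to three conditions.

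- (L1) If $f$ is non-expansive, so is $\mathcal D(f)$. If $f$ preserves distances, so does $\mathcal D(f)$.
- (L2) $Le(\delta_x,\delta_y)=e(x,y)$.
- (L3) $Le(\varphi+_p\varphi',\psi+_p\psi')\le\max\{Le(\varphi,\psi),Le(\varphi',\psi')\}$.

On a probabilistic automaton, $d_L$ is the least fixed point of the map sending $e$ to $(x,y)\mapsto\max_aH(Le)(T_a(x),T_a(y))$.

Fix two points at distance $1$. Let $\Lambda(p,q)$ be the $L$-distance between the distributions that give mass $p$ and $q$ to the first point. Call $L$ *blind* if $\Lambda(p,q)$ is the same for all distinct rationals $p,q\in(0,1)$, and $\Lambda(0,p)=1$ for all rational $p>0$.

A lifting for which $\Lambda$ is continuous is not blind. This covers the Kantorovich lifting, all Wasserstein liftings of finite order, and the Lévy–Prokhorov lifting.

**Theorem 17.**

1. *For every $\varepsilon\in(0,1)$, no algorithm separates the pairs of plain processes with $d(P,Q)\le\varepsilon$ from those with $d(P,Q)=1$. Hence $d$ cannot be approximated within any fixed error below $1/2$.*
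2. *If $L$ is not blind, there are $r<s$ such that no algorithm separates the pairs of plain processes with $d_L(P,Q)\le r$ from those with $d_L(P,Q)\ge s$.*

Some exception is needed in item 2. The Wasserstein lifting of order $\infty$ gives the discrete metric on $\simeq$-classes, which is computable by Theorem 6.

We use the following properties of liftings.

**Proposition 18.**

1. *$L$ is monotone, and $d_L$ is reached by transfinite iteration from $0$.*
2. *Bisimilar states are at distance $0$. The distance between two states depends only on the states reachable from them.*
3. *If $e(x,y)\ge s$ for all $y$ in the support of $\psi$, then $Le(\delta_x,\psi)\ge s$.*
4. *If an automaton does not use the actions in a set $\Sigma$, then adding a loop for each of them at every state leaves $d_L$ unchanged.*

The proof of Theorem 17 is a reduction from simulation. In an ordinary labelled transition system, $\lesssim$ is the largest relation such that $p\lesssim q$ and $p\xrightarrow ap'$ imply $q\xrightarrow aq'$ for some $q'$ with $p'\lesssim q'$. It is undecidable for BPP [13].

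Let $\mathcal S$ be a finitely branching transition system over a finite alphabet $\Sigma$, and let $h\notin\Sigma$. Let $\xi,\rho,\nu$ now be any three distributions on a probabilistic automaton $\mathcal A$. Extend $\mathcal A$ by two copies $p^l,p^r$ of each state of $\mathcal S$, keeping their transitions, and by two states $U,D$. For all $p$ and all $a\in\Sigma$, add the transitions

$$\begin{aligned}
&p^l\xrightarrow aU,&&U\xrightarrow aU,&&p^r\xrightarrow aD,&&D\xrightarrow aD,\\
&p^l\xrightarrow h\xi,&&U\xrightarrow h\rho,&&p^r\xrightarrow h\rho,&&D\xrightarrow h\nu.
\end{aligned}$$

**Lemma 19.** *Put $r=\max\{Ld_L(\xi,\rho),Ld_L(\rho,\nu)\}$ and $s=Ld_L(\xi,\nu)$. If $p\lesssim q$, then $d_L(p^l,q^r)\le r$. Otherwise, $d_L(p^l,q^r)\ge s$.*

*Proof.* Let $R$ consist of the pairs $(p^l,q^r)$ with $p\lesssim q$, all pairs $(U,q^r)$, and $(U,D)$. We show by transfinite induction that every approximant is at most $r$ on $R$. Limit stages are immediate.

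Every $\Sigma$-transition has an answer that stays in $R$:

- a transition of $p^l$ inherited from $\mathcal S$ is answered using the simulation;
- a transition to $U$ is answered by moving to $D$;
- any transition of the right-hand state is answered by moving to $U$.

By (L2) and (L3), the actions in $\Sigma$ therefore contribute at most $r$. The $h$-transitions give the pairs $(\xi,\rho)$, $(\rho,\rho)$ and $(\rho,\nu)$, which contribute at most $r$ by monotonicity.

For the second claim, the action $h$ gives $d_L(p^l,D)\ge s$ for all $p$. Since $\mathcal S$ is finitely branching, a failure of simulation shows up after finitely many rounds. We use induction on their number. If $p\not\lesssim q$, there is $p\xrightarrow ap'$ such that simulation of $p'$ fails in fewer rounds for every $a$-successor of $q$. So every $a$-successor of $q^r$, including $D$, is at distance at least $s$ from $(p')^l$. Proposition 18.3 extends this bound to their mixtures. ∎

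**Lemma 20.** *Suppose that $\mathcal S$ is given by a BPP, and that $\mathcal A$ is given by a plain specification with other variables and with actions outside $\Sigma\cup\{h\}$. From states $P,Q$ of $\mathcal S$ and rational $\xi,\rho,\nu$, one can compute plain processes whose distance obeys the bounds of Lemma 19.*

*Proof.* Add a variable $W$ with $W\xrightarrow aW$ for all $a\in\Sigma$. Write $\varphi\parallel W$ for the image of $\varphi$ under $x\mapsto x\parallel W$. Add four more variables, with the following rules for $a\in\Sigma$:

$$\begin{aligned}
&G_l\xrightarrow aG_U,&&G_U\xrightarrow aG_U,&&G_r\xrightarrow aG_D,&&G_D\xrightarrow aG_D,\\
&G_l\xrightarrow h\xi\parallel W,&&G_U\xrightarrow h\rho\parallel W,&&G_r\xrightarrow h\rho\parallel W,&&G_D\xrightarrow h\nu\parallel W.
\end{aligned}$$

Let $\mathcal A'$ be $\mathcal A$ with $\Sigma$-loops at every state. By Proposition 18.4, it has the same distances as $\mathcal A$.

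For any state $P'$ of $\mathcal S$, the process $x\parallel W\parallel P'$ is bisimilar to the state $x$ of $\mathcal A'$, since the loops match all transitions of $P'$. Consequently $P'\parallel G_l$, $P'\parallel G_r$, $P'\parallel G_U$ and $P'\parallel G_D$ are bisimilar to $(P')^l$, $(P')^r$, $U$ and $D$ in the automaton built from $\mathcal A'$. The required processes are $P\parallel G_l$ and $Q\parallel G_r$. ∎

**Lemma 21.** *If $L$ is not blind, there are rationals $p_0,p_1,p_2\in[0,1]$ with*

$$\Lambda(p_0,p_2)>\max\{\Lambda(p_0,p_1),\Lambda(p_1,p_2)\}.$$

*Proof.* Suppose not, so that $\Lambda$ satisfies the ultrametric inequality on the rationals. All arguments of $\Lambda$ below are rational. Take $p<q$ and $0<u<v<1$.

For rational $\eta\in(0,1)$ and $z\in[0,1]$, condition (L3) gives

$$\Lambda\big(\eta p+(1-\eta)z,\ \eta q+(1-\eta)z\big)\le\Lambda(p,q).$$

Thus $\Lambda(w,w+\eta(q-p))\le\Lambda(p,q)$ for all $w\in[\eta,1-\eta]$. Choose $\eta=(v-u)/(k(q-p))$, with $k$ so large that $\eta\le\min\{u,1-v\}$. Then $k$ such steps lead from $u$ to $v$, and so $\Lambda(u,v)\le\Lambda(p,q)$.

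It follows that $\Lambda$ has a constant value $c_0$ on pairs of distinct interior points, and that $c_0\le\Lambda(0,p)$ for $0<p<1$. Swapping the two points gives $\Lambda(1-p,1)=\Lambda(0,p)$, by (L1). Therefore

$$1=\Lambda(0,1)\le\max\{\Lambda(0,p),\,c_0,\,\Lambda(1-p,1)\}=\Lambda(0,p),$$

and $L$ is blind. ∎

*Proof of Theorem 17.* Let $P,Q$ be BPP processes. Let $x_0$ be a variable with a single rule, labelled by a fresh action and leading to $\mathbf{nil}$. Let $y_0=\mathbf{nil}$. Then $x_0$ and $y_0$ are at distance $1$ for every lifting.

For item 2, let $\xi,\rho,\nu$ be the distributions on $\{x_0,y_0\}$ given by $p_0,p_1,p_2$ of Lemma 21. By (L1), their distances are the corresponding values of $\Lambda$. So $r<s$, and these numbers do not depend on $P,Q$. By Lemma 20, a separating algorithm would decide $P\lesssim Q$.

For item 1, we iterate the construction with $L=K$. Given $x_i,y_i$, apply Lemma 20 to a copy of $P,Q$ with fresh variables and actions, a fresh action for $h$, and

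$$\xi=\delta_{x_i},\qquad\rho=\tfrac12\delta_{x_i}+\tfrac12\delta_{y_i},\qquad\nu=\delta_{y_i}.$$

Call the resulting processes $x_{i+1},y_{i+1}$. Here $s=d(x_i,y_i)$ and $r=s/2$. By induction,

$$P\lesssim Q\ \Longrightarrow\ d(x_k,y_k)\le2^{-k},\qquad\qquad P\not\lesssim Q\ \Longrightarrow\ d(x_k,y_k)=1.\tag{5}$$

Take $k$ with $2^{-k}\le\varepsilon$. ∎

## V. Examples of Applications

The table summarises the results, which hold for all three monads.

| Problem | Answer |
|---|---|
| $P\simeq Q$, equivalently $d(P,Q)=0$ | PSPACE-complete, with finite proofs |
| $d(P,Q)\le\varepsilon$ versus $d(P,Q)=1$ | undecidable for every $\varepsilon\in(0,1)$ |
| $d(B,S)\le1/3$ versus $d(B,S)=1$, for finite-state $S$ | undecidable, and $1/3$ is optimal |
| Values of $d$ | the left-c.e. reals in $[0,1]$ |
| $d_\lambda(B,S)\le\lambda/3$, for $\lambda<1$ | $\Pi^0_1$-complete, although $d_\lambda$ is computable |

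Removing recursion or parallel composition leaves finitely many reachable states. Removing probabilistic choice makes $d$ two-valued. In each of these cases $d$ is computable.

**An equational proof.** Consider the processes

$$X:=a.(X\parallel X)\oplus a.\mathbf{nil},\qquad Y:=a.(Y\parallel Y)\oplus a.\mathbf{nil}\oplus\big(a.(Y\parallel Y)+_{1/2}a.\mathbf{nil}\big).$$

Both have infinitely many inequivalent reachable states. Take $R=\{(X,Y)\}$ in Proposition 7. The derived law $x\oplus y\oplus(x+_py)=x\oplus y$ reduces $\tau_a(Y)$ to $\langle Y\parallel Y\rangle\oplus\langle\mathbf{nil}\rangle$. Since $X\parallel X=_RY\parallel Y$, we conclude that $X\simeq Y$.

**Quantitative proof systems.** Quantitative equational logic [19] derives judgements $P=_\varepsilon Q$, meaning that the distance is at most $\varepsilon$. We take $\varepsilon$ rational. Call a system *effective* if the judgements with finite derivations form a computably enumerable set. Call it *complete in the limit* for $(P,Q)$ if the infimum of the finitely derivable bounds is the distance.

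The logic also has the infinitary Archimedean rule, which infers a bound from all larger bounds. Call a finitary rule *continuous* if, for each instance and each $\eta>0$, the conclusion relaxed by $\eta$ has a finite derivation from the premises relaxed by some $\eta'>0$. The triangle, non-expansiveness, Hausdorff and Kantorovich rules are continuous.

Suppose that all finitary rules are continuous. By induction on derivations, if $P=_\varepsilon Q$ is derivable, then $P=_{\varepsilon+\eta}Q$ is finitely derivable for every $\eta>0$. For such systems, completeness with the Archimedean rule therefore implies completeness in the limit.

**Corollary 22.**

1. *There is a finite-state $S$ such that no effective system sound for $d$ is complete in the limit for $(B,S)$.*
2. *For every effective system sound for $d$ and every $\varepsilon>0$, there are $P,Q$ with $d(P,Q)\le\varepsilon$ for which no bound below $1$ is finitely derivable.*
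3. *For $\lambda<1$, no effective system sound for $d_\lambda$ finitely derives all true judgements $B=_{\lambda/3}S$.*

*Proof.* For item 1, choose $S$ by Theorem 13 so that $d(B,S)$ is left-c.e. but not computable. Completeness in the limit would approximate this number from above as well, making it computable.

If item 2 failed, then (5) would make simulation of BPP computably enumerable. Its complement is enumerable because branching is finite, so it would be decidable.

Item 3 follows from Corollary 15.4. ∎

So, unlike the compact theories studied in [21], a complete effective system for discounted distances in this calculus cannot dispense with infinitary rules.

**Sequential composition.** Recursive procedures are modelled by probabilistic *basic process algebra* (BPA). Its states are words of variables, and a rule $X\xrightarrow a\varphi$ replaces the leftmost variable by a word drawn from $\varphi$. Bisimilarity is decidable here too [5].

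**Corollary 23.** *Both parts of Theorem 17 hold for probabilistic BPA.*

*Proof.* Simulation is undecidable for BPA [12], so we need only replace Lemma 20. Take an $l$-copy and an $r$-copy of the variables and rules of $\mathcal S$, and add a bottom variable $\bot^l$ or $\bot^r$ to each copy. Add variables $U,D$, and a variable $\#$ without rules.

Give every $l$-variable the extra transitions of $p^l$ in Lemma 19, and every $r$-variable those of $p^r$. Give $U$ and $D$ their transitions from that lemma. Append $\#$ to every word in the target of these $h$-rules. Nothing below $U$, $D$ or $\#$ is ever exposed. Hence, for each word $w$, the words $w^l\bot^l$ and $w^r\bot^r$ are bisimilar to the states $w^l$ and $w^r$ of Lemma 19. ∎

## VI. Directions for Future Work

Corollary 15.2 is not uniform in $P$. Can the distance from an arbitrary process to a finite-state one be approximated within a constant factor?

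Our constructions use several actions, and threads that never terminate. We leave open the calculus with a single action, and the normed case, in which every thread can terminate.

Finally, our lower bounds apply to every conservative extension of the calculus, including extensions with synchronisation. It would be useful to find expressive infinite-state fragments on which the distance remains computable.

## Appendix

### A. Proofs for Section II

*Proof of Proposition 4.* The value $\Delta_\lambda(e)(P,Q)$ depends on finitely many values of $e$, and is monotone and $\lambda$-Lipschitz in them. So the supremum of the approximants is the least fixed point, and the error bound follows. By convexity of $K$, the suprema in $H$ are attained at vertices. Each approximant is therefore computed by finitely many rational linear programs.

By induction, the approximants vanish on $\simeq$. Conversely, let $q$ be the quotient by the kernel of $d_\lambda$. On the quotient, $d_\lambda$ is a metric, and so is its lifting to polytopes. Hence $d_\lambda(P,Q)=0$ implies $F(q)(\tau_a(P))=F(q)(\tau_a(Q))$ for all $a$.

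On finitely many states, the least fixed point is first-order definable in the ordered field of reals. Tarski's procedure then compares it with any rational, as in [6]. ∎

*Proof of Proposition 5.* For $\mathcal C+\mathbf 1$ we have $\tau_a(P)=T_a(P)$, and there is nothing to prove. For the other two monads, $\tau_a(P)=\{\delta_\star\}$ if $T_a(P)$ is empty. Otherwise $\tau_a(P)$ arises from $T_a(P)$ by moving mass to $\star$. For $\mathcal C(+\mathbf 1)$ the same proportion is moved from every point, and for $\mathcal C^\downarrow$ the proportions are arbitrary. In both cases the two sets determine each other, also after taking a quotient. This proves the claim about $\simeq$.

For the distance, the cases with an empty $T_a$ are immediate. Suppose that $\varphi'$ arises from $\varphi\in T_a(P)$. Take a nearest $\psi\in T_a(Q)$ and an optimal coupling. From each pair $(x,y)$, move to $(\star,\star)$ the proportion that was removed at $x$. This couples $\varphi'$ with a member of $\tau_a(Q)$ at no greater cost.

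Conversely, suppose that $\psi'$ arises from $\psi\in T_a(Q)$ and is coupled with $\varphi\in T_a(P)$. Returning the mass on $\star$ to its original places cannot increase the cost, since $\star$ is at distance $1$ from every process. So the two Hausdorff distances agree. ∎

### B. Proofs for Section IV

*Proof of Proposition 18.* Item 1 follows from (L1), applied to identity maps.

For item 2, suppose that an approximant vanishes on bisimilarity. Then it descends to the quotient, and the quotient map preserves distances. By (L1), distributions with the same image are at distance $0$, so the next approximant also vanishes on bisimilarity. Likewise, (L1) shows inductively that the inclusion of a subautomaton preserves every approximant.

For item 3, the map $y\mapsto\min\{e(x,y),s\}$ into $[0,1]$ is non-expansive. It sends $\delta_x$ to $\delta_0$ and $\psi$ to $\delta_s$. Now apply (L1) and (L2).

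For item 4, the approximants of the two automata agree, by induction. By (L2), the new loops contribute only the value of the previous approximant, which is at most the value of the next one. ∎
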